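\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\hd}{\mathcal{H}^d}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\dF}{\mathcal{F}}
\newcommand{\dG}{\mathcal{G}}
\newcommand{\dL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fav}{Fav}

\begin{document}

\title[Analytic capacity of sets with PBP: a short proof]{Analytic capacity of sets with plenty of\\ big projections: a short proof}
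\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\k{a}browski and Villa proved that a compact planar set with plenty of big projections has analytic capacity comparable to its diameter, together with an analogous bound for Riesz capacities in every dimension and codimension. We give a short proof of both statements. It does not use Orponen's theorem, uniform rectifiability, $\beta$-numbers, or the comparison theorems for capacities of Tolsa and Prat. Apart from standard real analysis, the only input is the classical weak type estimate for the Riesz transform on a Lipschitz graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns sets whose projections are large at every location and scale. Let $0<d<n$ be integers. We write $\dG(n,d)$ for the space of $d$-dimensional subspaces $V\subset\R^n$, $\pi_V$ for the orthogonal projection onto $V$, and we use the metric $\|\pi_V-\pi_W\|_{\mathrm{op}}$ on $\dG(n,d)$.

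\begin{definition}
A set $E\subset\R^n$ has \emph{plenty of big projections} ($d$-PBP) with constant $\delta\in(0,1]$ if to each ball $B(x,r)$ with $x\in E$ and $0<r<\diam(E)$ one can assign a plane $V_{x,r}\in\dG(n,d)$ so that
\begin{equation*}
\hd(\pi_V(E\cap B(x,r)))\ge\delta r^d\quad\text{whenever } V\in B(V_{x,r},\delta).
\end{equation*}
\end{definition}

The condition is due to David and Semmes \cite{DS93}. No upper bound on the size of $E$ is assumed, and $\hd|_E$ need not be $\sigma$-finite.

\subsection{Analytic capacity and Vitushkin's conjecture}
The \emph{analytic capacity} $\gamma(E)$ of a compact set $E\subset\bC$ is the supremum of $|f'(\infty)|=\lim_{z\to\infty}|z(f(z)-f(\infty))|$ over analytic functions on $\bC\setminus E$ with $|f|\le1$. Vitushkin \cite{Vit} conjectured that $\gamma(E)>0$ exactly when $E$ has positive Favard length, that is, when the average length of its projections is positive. For sets of finite length this follows from work of Calder\'on \cite{Cal} and David \cite{Dav98}. In general it is false \cite{Mat}, and a set of zero Favard length may have positive capacity \cite{JM}. Whether positive Favard length forces positive capacity is still open, see \cite[Remark 1.13]{CDD}. Chang and Tolsa \cite{CT} proved a lower bound for $\gamma(E)$ when $E$ carries a measure whose projections satisfy an $L^2$ estimate on an interval of directions. The main result of D\k{a}browski and Villa \cite{DV} involves only the projections of the set.

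\begin{theorem}[\cite{DV}]\label{thm:plane}
If a compact set $E\subset\bC$ has $1$-PBP with constant $\delta$, then
\begin{equation*}
\gamma(E)\ge c(\delta)\diam(E),\quad\text{where } c(\delta)>0.
\end{equation*}
\end{theorem}

\subsection{Higher dimensions}
Let $K(x)=x/|x|^{d+1}$. For compact $E\subset\R^n$, the capacity $\Gamma_{n,d}(E)$ is the supremum of $|\langle T,1\rangle|$ over real distributions $T$ supported on $E$ with $\|K*T\|_{L^\infty(\R^n)}\le1$. When $n=d+1$ this is the Lipschitz harmonic capacity.

\begin{theorem}[\cite{DV}]\label{thm:main}
If a compact set $E\subset\R^n$ has $d$-PBP with constant $\delta$, then
\begin{equation*}
\Gamma_{n,d}(E)\ge c(n,d,\delta)\diam(E)^d,\quad\text{where } c(n,d,\delta)>0.
\end{equation*}
\end{theorem}

We give a new proof of Theorems \ref{thm:plane} and \ref{thm:main}. Both are obtained at once, by finding a probability measure $\nu$ on $E$ with $\|K*\nu\|_\infty\le C\diam(E)^{-d}$.

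\begin{remark}
The proof in \cite{DV} constructs a doubling Frostman measure on $E$ and approximates it, in a corona decomposition, by Ahlfors regular sets with PBP. Orponen's theorem \cite{Orp} gives these sets big pieces of Lipschitz graphs, and \cite{DS91} then gives a Carleson estimate for their $\beta$-numbers. This estimate is transferred to the Frostman measure and turned into a capacity bound by theorems of Girela-Sarri\'on \cite{Gir}, Prat \cite{Pra} and Tolsa \cite{Tol03}. In the plane, D\k{a}browski \cite{Dab} later weakened PBP to uniformly large Favard length, by keeping this scheme and replacing Orponen's theorem with a stronger one.

None of these steps is used here. Besides textbook tools, we quote only the existence of Christ--David cubes (Lemma \ref{lem:cubes}) and the weak type estimate on Lipschitz graphs (Theorem \ref{thm:weak}). Neither involves projections. The earlier proof also relies on such cubes and, through \cite{Gir}, on singular integrals on Lipschitz graphs. We do not address the extension in \cite{Dab}, or the traveling salesman theorem of \cite{DV} and its corollaries.
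\end{remark}

\subsection{Outline of the paper and proof ideas}
By duality, it is enough to show that the Riesz transform of a vector field $g$ with $\|g\|_1\le1$ is at most $C\diam(E)^{-d}$ at \emph{one point} of $E$. Since a single point suffices, we need neither a measure on $E$ nor a packing estimate, only a nested sequence of balls.

After the preliminaries of Section \ref{sec:prel}, we prove a dichotomy in Section \ref{sec:graph}. When a cube of $E$ is split into subcubes, either the total Favard length increases by a factor $1+\ve$, or one Lipschitz graph passes near a fixed proportion of the subcubes. In Section \ref{sec:stop} we split a cube at the scales where the truncated Riesz transforms or the densities of $g$ first become large. The weak type estimate excludes the graph, so Favard length increases. After boundedly many repetitions the sum of the $d$-th powers of the radii is so large that on one of the cubes the density of $g$ has been halved. In Section \ref{sec:cap} we iterate this and sum a geometric series.

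Several ideas come from earlier work. That crowded cubes with big projections must have overlapping projections, and that small overlaps can be accumulated over many generations, are ideas of Orponen \cite{Orp}. Lemma \ref{lem:cone} is a form of Besicovitch's alternative \cite{Bes}, used quantitatively in \cite{Orp} and by Chang, D\k{a}browski, Orponen and Villa \cite{CDOV}. The theorem of \cite{CDOV}, that planar sets of nearly maximal Favard length are mostly covered by a Lipschitz graph, is a close relative of our dichotomy. Martikainen and Orponen \cite{MO} obtained graphs from a bound on the number of scales at which a cone meets the set; we do this step with a random version of Jones' coding argument \cite{Jon}. The stopping time follows David's good-$\lambda$ method \cite{Dav91}, the duality goes back to Davie and {\O}ksendal \cite{DO}, and geometrically decaying densities also drive the summation in \cite{DV}.

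\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
From now on $E\subset\R^n$ is a compact set with $d$-PBP with constant $\delta$, and $\diam(E)>0$. Constants, including those implicit in $\lesssim$ and $\sim$, depend only on $n,d,\delta$ unless indicated otherwise. Balls $B(x,r)$ are open, and $tB(x,r)=B(x,tr)$. The Lebesgue measure of a subset $X$ of any Euclidean space is $|X|$, and $\hd$ agrees with Lebesgue measure on $d$-planes. The centered Hardy--Littlewood maximal operator on $\R^d$ is denoted by $M$. An \emph{$L$-Lipschitz graph} is a rotated copy of the graph of an $L$-Lipschitz map $\R^d\to\R^{n-d}$.

\subsection{Christ--David cubes}
The following is \cite[Theorem 2.1]{KRS} with ratio $1/8$.

\begin{lemma}\label{lem:cubes}
There are finite partitions $\dD_k$ of $E$, $k\in\Z$, with $\dD_{k+1}$ refining $\dD_k$, such that each $Q\in\dD_k$ has a ball $B_Q=B(x_Q,r_Q)$ with $x_Q\in Q$, $r_Q=8^{-k}/12$, and
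\begin{equation*}
E\cap 4B_Q\subset Q\subset\overline{Q}\subset14B_Q.
\end{equation*}
\end{lemma}

Each cube is considered together with its generation $k$. Let $\dD$ be the family of cubes with $r_Q<\diam(E)$, and let $\dD(P)$ consist of $P$ and its descendants. A \emph{partition} of $P$ will mean a finite disjoint subfamily of $\dD(P)$ with union $P$. Disjoint cubes satisfy $|x_P-x_Q|\ge4\max(r_P,r_Q)$. Hence
\begin{equation}\label{eq:balls}
2B_P\cap2B_Q=\varnothing\ \text{ if } P\cap Q=\varnothing,\qquad 2B_Q\subset16B_P\ \text{ if } Q\in\dD(P).
\end{equation}
Let $\sigma$ be the invariant probability measure on $\dG(n,d)$. For $Q\in\dD$ we set $V_Q=V_{x_Q,r_Q}$ and
\begin{equation*}
\Fav(Q)=\int\hd(\pi_V(\overline Q))\,d\sigma(V).
\end{equation*}
By PBP and subadditivity,
\begin{equation}\label{eq:fav}
\Fav(P)\sim r_P^d,\qquad \Fav(P)\le\sum_{Q\in\dL}\Fav(Q)\quad\text{for every partition $\dL$ of $P\in\dD$.}
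\end{equation}

\subsection{Riesz transforms}
A \emph{test field} is a bounded measurable map $g:\R^n\to\R^n$ with compact support. We write
\begin{equation*}
Rg(x)=\int K(x-z)\cdot g(z)\,dz,\qquad R_sg(x)=\int_{|x-z|\ge s}K(x-z)\cdot g(z)\,dz.
\end{equation*}
Since $d<n$, the kernel is locally integrable and $Rg$ is continuous. For $r\ge0$ put
\begin{equation*}
Ug(x,r)=\sup_{s>r}\bigg(|R_sg(x)|+\frac1{s^d}\int_{B(x,s)}|g|\bigg).
\end{equation*}
The expression in parentheses is continuous in $(x,s)$. The function $Ug(x,r)$ is subadditive in $g$, lower semicontinuous in $x$ and non-increasing in $r$, and
\begin{equation}\label{eq:trivial}
|Rg(x)|\le Ug(x,0),\qquad Ug(x,r)\le r^{-d}\|g\|_1\quad\text{for } r>0.
\end{equation}

\begin{theorem}\label{thm:weak}
If $\Sigma\subset\R^n$ is an $L$-Lipschitz graph, $g$ is a test field and $t>0$, then
\begin{equation*}
\hd(\{x\in\Sigma: Ug(x,0)>t\})\le C(n,d,L)\,\frac{\|g\|_{L^1(\R^n)}}{t}.
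\end{equation*}
\end{theorem}

This is classical. The Riesz transform is bounded on $L^2(\hd|_\Sigma)$ by the theorem of Coifman, McIntosh and Meyer \cite{CMM}, see \cite{Dav91} for general $n$ and $d$. By Calder\'on--Zygmund theory, its maximal truncation then maps finite measures on $\R^n$ boundedly to $L^{1,\infty}(\hd|_\Sigma)$, see \cite[Chapter 2]{Tol14}. For the density term, use the $5r$-covering lemma.

We also need two routine estimates.

\begin{lemma}\label{lem:U}
Let $g$ be a test field and $B=B(x,r)$. Then
\begin{align}
Ug(y,r)&\lesssim Ug(x,200r)&&\text{for } y\in 200B,\label{eq:move}\\
U(g\one_{\R^n\setminus2B})(y,0)&\lesssim Ug(x,r)&&\text{for } y\in B.\label{eq:far}
\end{align}
\end{lemma}

\begin{proof}
Let $y\in200B$, $s>r$ and $s'=400s$. Then $B(y,s)\subset B(x,s')$, and for $z\notin B(x,s')$ we have $|K(y-z)-K(x-z)|\lesssim s|x-z|^{-d-1}$. Thus
\begin{equation*}
|R_sg(y)|+\frac1{s^d}\int_{B(y,s)}|g|\lesssim|R_{s'}g(x)|+\frac1{s^d}\int_{B(x,s')}|g|+\int_{|x-z|\ge s'}\frac{s\,|g(z)|}{|x-z|^{d+1}}\,dz.
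\end{equation*}
Splitting the last integral into dyadic annuli gives \eqref{eq:move}. If $y\in B$, the field $h=g\one_{\R^n\setminus2B}$ vanishes on $B(y,r)$. So by \eqref{eq:trivial} and \eqref{eq:move},
\begin{equation*}
Uh(y,0)=Uh(y,r)\le Ug(y,r)+r^{-d}\int_{2B}|g|\lesssim Ug(x,r).\qedhere
\end{equation*}
\end{proof}

\section{Lipschitz graphs from almost disjoint projections}\label{sec:graph}

This section contains the geometric part of the proof.

\begin{propo}\label{prop:graph}
There are constants $\ve,c_0,L>0$ with the following property. If $\dL$ is a partition of $S\in\dD$ and
\begin{equation}\label{eq:additive}
\sum_{Q\in\dL}\Fav(Q)\le(1+\ve)\Fav(S),
\end{equation}
then some $L$-Lipschitz graph $\Sigma$ satisfies $\hd\big(\Sigma\cap\bigcup_{Q\in\dL}2B_Q\big)\ge c_0r_S^d$.
\end{propo}

We rescale so that $r_S=1$, and take $\ve=\lambda^{-2}$ with $\lambda\ge1$. The value of $\lambda$ is fixed in Subsection \ref{sub:graph}, and until then no constant depends on it. For a family of cubes $\mathcal A$ we write $\|\mathcal A\|=\sum_{Q\in\mathcal A}r_Q^d$. By \eqref{eq:fav} and \eqref{eq:additive}, $\|\dL\|\sim1$.

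\subsection{A common direction and an auxiliary measure}
Cover $\dG(n,d)$ by boundedly many balls of radius $\delta/2$. One of them, $B(V_0,\delta/2)$, contains $V_Q$ for all $Q$ in a family $\dF\subset\dL$ with $\|\dF\|\sim1$. After a rotation, $V_0=\R^d\times\{0\}$. Put $m=n-d$ and write $z=(z',z'')\in\R^d\times\R^m$. For a matrix $A\in\R^{d\times m}$ let
\begin{equation*}
p_A(z)=z'-Az'',\qquad W_A=(\ker p_A)^\perp=\{(t,-A^Tt):t\in\R^d\}.
\end{equation*}
For compact $X$ we have $|p_A(X)|=\det(I+AA^T)^{1/2}\,\hd(\pi_{W_A}(X))$. The map $A\mapsto W_A$ is the usual chart of $\dG(n,d)$ at $V_0$, in which $\sigma$ has a smooth positive density. Give $\R^{d\times m}$ its Euclidean norm, and fix a constant $a\in(0,1]$ such that $W_A\in B(V_0,\delta/2)$ for all $A$ in the closed ball
\begin{equation*}
J=\{A\in\R^{d\times m}:|A|\le a\}.
\end{equation*}
Then PBP gives
\begin{equation}\label{eq:big}
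|p_A(\overline Q)|\ge\delta r_Q^d\quad\text{for } Q\in\dF,\ A\in J.
\end{equation}
Since $\sum_{Q\in\dL}\hd(\pi_V(\overline Q))-\hd(\pi_V(\overline S))\ge0$ for every $V$, \eqref{eq:additive} gives
\begin{equation}\label{eq:excess}
\int_Je(A)\,dA\lesssim\lambda^{-2},\quad\text{where}\quad e(A)=\sum_{Q\in\dL}|p_A(\overline Q)|-|p_A(\overline S)|.
\end{equation}

We spread mass $r_Q^d$ evenly over each of the disjoint balls $B_Q$, $Q\in\dF$:
\begin{equation*}
w=\sum_{Q\in\dF}\frac{r_Q^d}{|B_Q|}\one_{B_Q},\qquad d\mu=w\,dz.
\end{equation*}

\begin{lemma}\label{lem:lower}
There is $\dF'\subset\dF$ with $\|\dF'\|\ge\|\dF\|/2$ such that
\begin{equation*}
\mu(B(y,s))\gtrsim s^d\quad\text{whenever } Q\in\dF',\ y\in B_Q \text{ and } ar_Q/32\le s\le4.
\end{equation*}
\end{lemma}

\begin{proof}
Consider the cubes $P\in\dD(S)$ for which $\dL\cap\dD(P)$ is non-empty. This family is then a partition of $P$, so $r_P^d\lesssim\|\dL\cap\dD(P)\|$ by \eqref{eq:fav}. Call such a cube \emph{light} if $\|\dF\cap\dD(P)\|<\eta r_P^d$. Summing over maximal light cubes, we see that the members of $\dF$ descending from a light cube contribute $\lesssim\eta\|\dL\|$ to $\|\dF\|$. Fix $\eta\sim1$ so that they contribute at most $\|\dF\|/2$, and let $\dF'$ consist of the other members.

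Take $Q,y,s$ as in the statement. If $s<32r_Q$, then $s\sim r_Q$ and $|B(y,s)\cap B_Q|\gtrsim|B_Q|$, which suffices. Otherwise let $P$ be the largest cube with $Q\in\dD(P)$ and $32r_P\le s$. Then $P\in\dD(S)$ is not light, $r_P\sim s$, and $16B_P\subset B(y,s)$. By \eqref{eq:balls}, $\mu(B(y,s))\ge\|\dF\cap\dD(P)\|\ge\eta r_P^d$.
\end{proof}

\subsection{Directions of high density}
The image of $\mu$ under $p_A$ has density
\begin{equation*}
f_A(t)=\int_{\R^m}w(t+Au,u)\,du,\qquad t\in\R^d.
\end{equation*}
For $x\in\R^n$ define
\begin{equation*}
H(x)=\{A\in J: Mf_A(p_Ax)>\lambda\}.
\end{equation*}
By Fatou's lemma $f_A$ is lower semicontinuous, so $f_A\le Mf_A$ everywhere. Likewise $\mu(\{y:|p_A(y-x)|<s\})$ is lower semicontinuous in $(A,x)$, and hence so is $Mf_A(p_Ax)$. In particular $J\setminus H(x)$ is closed.

\begin{lemma}\label{lem:H}
We have $\int|H(x)|\,d\mu(x)\lesssim\lambda^{-2}$.
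\end{lemma}

\begin{proof}
Fix $A\in J$. Split $p_A(\overline S)$ into disjoint Borel sets $Y_Q\subset p_A(\overline Q)$, $Q\in\dL$, so that $e(A)=\sum_{Q\in\dL}|p_A(\overline Q)\setminus Y_Q|$. Call $Q\in\dF$ \emph{visible} if $|Y_Q|\ge\delta r_Q^d/2$. Write $f_A=v+h$, where $v$ is the contribution of the visible cubes and $h$ that of the others. By \eqref{eq:big},
\begin{equation*}
\|h\|_1=\sum_{Q\in\dF\text{ not visible}}r_Q^d\le\frac2\delta\,e(A).
\end{equation*}
Each cube $Q$ contributes $\lesssim\one_{D_Q}$ to $f_A$, where $D_Q=B(p_Ax_Q,28r_Q)\supset Y_Q$. So for $\psi\ge0$,
\begin{equation*}
\int v\psi\lesssim\sum_{Q\text{ visible}}\int_{D_Q}\psi\lesssim\sum_{Q\text{ visible}}\int_{Y_Q}M\psi\le\int_{p_A(\overline S)}M\psi\lesssim\|\psi\|_{3/2}.
\end{equation*}
Thus $\|v\|_3\lesssim1$. By the maximal theorem, the set $\Omega=\{Mf_A>\lambda\}$ has measure $|\Omega|\lesssim\lambda^{-3}+\lambda^{-1}e(A)$. Using $v\le\lambda+\lambda^{-2}v^3$, we get
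\begin{equation*}
\mu(\{x:A\in H(x)\})=\int_\Omega f_A\le\lambda|\Omega|+\lambda^{-2}\|v\|_3^3+\|h\|_1\lesssim\lambda^{-2}+e(A).
\end{equation*}
Now integrate over $J$ and use \eqref{eq:excess}.
\end{proof}

\subsection{Conical estimate}
For $k\in\Z$ consider the truncated cone
\begin{equation*}
X_k=\{z\in\R^n: 2^{k-1}\le|z''|<2^{k+2},\ |z'|\le a|z''|/2\}.
\end{equation*}

\begin{lemma}\label{lem:cone}
If $H(x)\ne J$, then for every finite set $I\subset\Z$,
\begin{equation*}
\sum_{k\in I}2^{-kd}\mu(x+X_k)\lesssim\lambda+\lambda\,|H(x)|\,\#I.
\end{equation*}
\end{lemma}

\begin{proof}
Write $H=H(x)$, and for $A\in\R^{d\times m}$ set
\begin{equation*}
\phi_k(A)=\int_{2^{k-1}\le|u|<2^{k+2}}w(x+(Au,u))\,du.
\end{equation*}
Then $\sum_k\phi_k(A)=3f_A(p_Ax)$, which is at most $3\lambda$ on $J\setminus H$. It therefore suffices to show that for each $k$,
\begin{equation}\label{eq:two}
\int_J\phi_k\gtrsim2^{-kd}\mu(x+X_k)\qquad\text{and}\qquad\int_H\phi_k\lesssim\lambda|H|.
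\end{equation}

If $A$ is uniformly distributed in the unit ball of $\R^{d\times m}$ and $|u|=1$, then by rotation invariance $Au$ is distributed as the first column of $A$. Its density is $\omega(\xi)=c(1-|\xi|^2)^{d(m-1)/2}$ for $|\xi|<1$, and zero elsewhere. Translating, dilating and using Fubini's theorem, we get for every ball $B(A_0,s)\subset\R^{d\times m}$
\begin{equation}\label{eq:average}
\frac1{|B(A_0,s)|}\int_{B(A_0,s)}\phi_k=\int_{2^{k-1}\le|z''|<2^{k+2}}\omega\bigg(\frac{p_{A_0}z}{s|z''|}\bigg)\frac{w(x+z)}{(s|z''|)^d}\,dz.
\end{equation}
Since $\omega(\xi)\gtrsim1$ for $|\xi|\le1/2$, the choice $A_0=0$, $s=a$ gives the first estimate in \eqref{eq:two}. For $A_0\in J\setminus H$ and any $s>0$, \eqref{eq:average} gives
\begin{equation}\label{eq:upper}
\frac1{|B(A_0,s)|}\int_{B(A_0,s)}\phi_k\lesssim\frac{\mu(\{y:|p_{A_0}(y-x)|<2^{k+2}s\})}{(2^ks)^d}\lesssim Mf_{A_0}(p_{A_0}x)\le\lambda.
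\end{equation}
By the $5r$-covering lemma there are disjoint balls $B_i=B(A_i,s_i)$, with $A_i\in H$ and $s_i=\dist(A_i,J\setminus H)\in(0,2a]$, such that the balls $5B_i$ cover $H$. Each $5B_i$ lies in a ball of radius $6s_i$ centered on $J\setminus H$. Also $B_i\cap J\subset H$ and $|B_i\cap J|\gtrsim|B_i|$. So by \eqref{eq:upper},
\begin{equation*}
\int_H\phi_k\le\sum_i\int_{5B_i}\phi_k\lesssim\lambda\sum_i|B_i|\lesssim\lambda|H|.\qedhere
\end{equation*}
\end{proof}

\subsection{Construction of the graph}\label{sub:graph}
The three lemmas bound the number of scales at which the Lipschitz condition fails. A random choice then removes those scales.

\begin{proof}[Proof of Proposition \ref{prop:graph}]
By Lemma \ref{lem:H} and Chebyshev's inequality, there is a constant $C_1$ such that $\mu(\{x:|H(x)|>C_1\lambda^{-2}\})\le\|\dF\|/4$. Hence there are a family $\dF''\subset\dF'$ with $\|\dF''\|\ge\|\dF\|/4$ and points $z_Q\in B_Q$, $Q\in\dF''$, with
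\begin{equation*}
|H(z_Q)|\le C_1\lambda^{-2}.
\end{equation*}
Let $Z$ be the finite set of these points. We say that $k\in\Z$ is \emph{bad} for $x\in Z$ if some $y\in Z$ satisfies
\begin{equation}\label{eq:bad}
2^k\le|y''-x''|<2^{k+1},\qquad|y'-x'|\le\frac a8\,|y''-x''|.
\end{equation}

Suppose that this holds with $y=z_Q$. By \eqref{eq:balls} we have $r_Q\le|x-y|\le32$, so $s=a2^k/8$ satisfies $ar_Q/32\le s\le4$. For $z\in B(y-x,s)$ we have $\frac782^k\le|z''|<2^{k+2}$ and $|z'|\le\frac38a2^k$. Thus $B(y,s)\subset x+X_k$, and Lemma \ref{lem:lower} gives $\mu(x+X_k)\gtrsim2^{kd}$.

Assume that $C_1\lambda^{-2}<|J|$. Lemma \ref{lem:cone}, applied to the finite set $I$ of bad scales of $x\in Z$, yields
\begin{equation*}
\#I\le C_2(\lambda+\lambda^{-1}\#I),
\end{equation*}
with $C_2$ independent of $\lambda$. We now fix $\lambda$ so large that also $\lambda\ge2C_2$. Then each point of $Z$ has at most $N=2C_2\lambda$ bad scales.

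For each $k$, color $\R^m$ with $q=(2m+1)^m$ colors so that points at a distance in $[2^k,2^{k+1})$ get different colors. To do so, take the grid of half-open cubes of side $2^k/m$ and reduce their indices modulo $2m+1$. Independently for each $k$, choose one color uniformly at random. Keep $x\in Z$ if $x''$ has the chosen color at every scale that is bad for $x$. Each point is kept with probability at least $q^{-N}$, so for some choice of colors
\begin{equation*}
\sum_{z_Q\text{ kept}}r_Q^d\ge q^{-N}\|\dF''\|\gtrsim1.
\end{equation*}

Two kept points $x,y$ cannot satisfy \eqref{eq:bad}, since $k$ would be bad for both, and $x'',y''$ would share a color at that scale. Hence $|y''-x''|\le L|y'-x'|$ with $L=8/a$. By Kirszbraun's theorem the kept points lie on an $L$-Lipschitz graph $\Sigma$. For each kept $z_Q$ we have $\hd(\Sigma\cap2B_Q)\ge\hd(\Sigma\cap B(z_Q,r_Q))\gtrsim r_Q^d$. As the balls $2B_Q$ are disjoint, the proposition follows.
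\end{proof}

\section{Finding a ball of smaller density}\label{sec:stop}

The next proposition says that the density of a test field can be halved at a bounded cost in its Riesz transform.

\begin{propo}\label{prop:halve}
There is a constant $C_*$ with the following property. Let $B=B(x,r)$ with $x\in E$ and $0<r\le\diam(E)$, let $\theta>0$, and let $g$ be a test field with $\|g\|_1\le\theta r^d$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is $y\in E\cap B$ with $|Rg(y)|\le C_*\theta$.
\item[(b)] There is a ball $B'\subset B$ centered on $E$, of radius $r'\le r/2$, such that
\begin{equation*}
\int_{2B'}|g|\le\frac\theta2\,(r')^d\qquad\text{and}\qquad|R(g\one_{\R^n\setminus2B'})|\le C_*\theta\ \text{ on } B'.
\end{equation*}
\end{enumerate}
\end{propo}

\subsection{Stopping time argument}
Given a test field $g$, write $U(Q)=Ug(x_Q,r_Q)$. By \eqref{eq:move},
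\begin{equation}\label{eq:UQ}
U(Q)\lesssim U(P)\ \text{ if $P$ is the parent of $Q$},\qquad U(Q)\lesssim Ug(y,0)\ \text{ if } y\in2B_Q.
\end{equation}
Let $\ve,c_0,L$ be the constants of Proposition \ref{prop:graph}.

\begin{lemma}\label{lem:stop}
There is a constant $T>1$ with the following property. Suppose that $S\in\dD$, $t>0$, $U(S)\le t$, and $Ug(y,0)>Tt$ for all $y\in\overline S$. Then $S$ has a partition $\dL$ such that
\begin{equation*}
U(Q)\le Tt\ \text{ for all } Q\in\dL,\qquad\sum_{Q\in\dL}\Fav(Q)>(1+\ve)\Fav(S).
\end{equation*}
\end{lemma}

\begin{proof}
Implicit constants in this proof do not depend on $T$. Let $\dL$ consist of the maximal cubes $Q\in\dD(S)$ with $U(Q)>\sqrt T\,t$. The open sets $\{y:Ug(y,r)>Tt\}$ increase as $r\downarrow0$ and cover the compact set $\overline S$, so one of them contains it. Thus all sufficiently small cubes of $\dD(S)$ satisfy the stopping condition, and $\dL$ is a partition of $S$. Since $S\notin\dL$, maximality and \eqref{eq:UQ} give $U(Q)\lesssim\sqrt T\,t$ for $Q\in\dL$. So $U(Q)\le Tt$ if $T$ is large.

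Let $G=\bigcup_{Q\in\dL}2B_Q\subset16B_S$ and $h=g\one_{32B_S}$. From $U(S)\le t$ we get $\|h\|_1\lesssim tr_S^d$. For $y\in G$ we have $Ug(y,0)\gtrsim\sqrt T\,t$ by \eqref{eq:UQ}, and $U(g-h)(y,0)\lesssim t$ by \eqref{eq:far}. If $T$ is large, it follows that $Uh(y,0)\gtrsim\sqrt T\,t$ on $G$. By Theorem \ref{thm:weak}, every $L$-Lipschitz graph $\Sigma$ satisfies
\begin{equation*}
\hd(\Sigma\cap G)\lesssim T^{-1/2}r_S^d.
\end{equation*}
For large $T$ the left side is less than $c_0r_S^d$, so \eqref{eq:additive} fails by Proposition \ref{prop:graph}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:halve}}
Let $S$ be the cube containing $x$ with $r/256<r_S\le r/32$, so that $16B_S\subset B$. By \eqref{eq:trivial}, $U(S)\le t:=256^d\theta$. Let $j$ be a large integer, chosen below in terms of $n,d,\delta$. If $Ug(y,0)\le T^jt$ for some $y\in\overline S$, then (a) holds.

Otherwise we apply Lemma \ref{lem:stop} to $S$, then to each resulting cube with $Tt$ in place of $t$, and so on, $j$ times in all. By \eqref{eq:fav}, this gives a partition $\dL_j$ of $S$ with
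\begin{equation*}
U(Q)\le T^jt\ \text{ for all } Q\in\dL_j,\qquad\sum_{Q\in\dL_j}r_Q^d\gtrsim(1+\ve)^jr^d,
\end{equation*}
where the implicit constant is independent of $j$. Fix $j$ so that the last sum is at least $2r^d$. The balls $2B_Q$ are disjoint, so
\begin{equation*}
\sum_{Q\in\dL_j}\int_{2B_Q}|g|\le\theta r^d\le\frac\theta2\sum_{Q\in\dL_j}r_Q^d.
\end{equation*}
Hence for some $Q\in\dL_j$ the ball $B'=B_Q$ satisfies the first inequality in (b). The second follows from \eqref{eq:trivial}, \eqref{eq:far} and $U(Q)\le T^jt$. \qed

\section{Lower bounds for the capacities}\label{sec:cap}

Set $\theta=\diam(E)^{-d}$ and $\Lambda=3C_*\theta$.

\begin{lemma}\label{lem:point}
For every test field $g$ with $\|g\|_1\le1$ there is $y\in E$ with $|Rg(y)|\le\Lambda$.
\end{lemma}

\begin{proof}
Let $g_0=g$, and let $B_0$ be a ball of radius $r_0=\diam(E)$ centered on $E$. Given a ball $B_i=B(x_i,r_i)$ centered on $E$ and a test field $g_i$ with $\|g_i\|_1\le2^{-i}\theta r_i^d$, apply Proposition \ref{prop:halve} with $2^{-i}\theta$ in place of $\theta$. If (a) holds, stop. Otherwise continue with $B_{i+1}=B'$ and $g_{i+1}=g_i\one_{2B'}$, noting that $|Rg_i-Rg_{i+1}|\le2^{-i}C_*\theta$ on $B_{i+1}$. The balls are nested, so at every stage
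\begin{equation*}
|Rg-Rg_i|\le2C_*\theta\quad\text{on } B_i.
\end{equation*}
If the process stops, the point given by (a) is as required. If it does not, then $r_i\to0$. For $i\ge1$ the field $g_i$ vanishes outside $2B_i$, so $|Rg_i(x_i)|\lesssim\|g\|_\infty r_i^{n-d}\to0$. We may then take $y=x_i$ with $i$ large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:plane} and \ref{thm:main}]
In the space $C(E)$ of real continuous functions, consider the convex sets
\begin{equation*}
\mathcal K=\{Rg|_E: g\text{ is a test field},\ \|g\|_1\le1\},\qquad\mathcal O=\{f: f>\Lambda\text{ on }E\}.
\end{equation*}
They are disjoint by Lemma \ref{lem:point}, and $\mathcal O$ is open. The Hahn--Banach and Riesz representation theorems give a non-zero signed measure $\nu$ on $E$ with
\begin{equation*}
\sup_{f\in\mathcal K}\int f\,d\nu\le\inf_{f\in\mathcal O}\int f\,d\nu.
\end{equation*}
The infimum is finite and $\mathcal O$ is stable under adding non-negative functions, so $\nu\ge0$. Normalize $\nu(E)=1$; the infimum then equals $\Lambda$. By Fubini's theorem and the oddness of $K$,
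\begin{equation*}
-\int g\cdot(K*\nu)\,dz=\int Rg\,d\nu\le\Lambda
\end{equation*}
for all test fields with $\|g\|_1\le1$. Therefore $\|K*\nu\|_{L^\infty(\R^n)}\le\Lambda$, and
\begin{equation*}
\Gamma_{n,d}(E)\ge\frac1\Lambda=\frac{\diam(E)^d}{3C_*}.
\end{equation*}
This proves Theorem \ref{thm:main}.

If $n=2$ and $d=1$, then $K(z)=1/\bar z$. The function $f(z)=\int(z-\zeta)^{-1}\,d\nu(\zeta)$ is analytic on $\bC\setminus E$, and satisfies $|f|=|K*\nu|\le\Lambda$ almost everywhere there, hence everywhere by continuity. Since $f'(\infty)=1$, we get $\gamma(E)\ge1/\Lambda=\diam(E)/(3C_*)$. This proves Theorem \ref{thm:plane}.
\end{proof}

\end{document}
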